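\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\St}{{\rm St}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\coker}{{\rm coker}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{workinghypothesis}[theorem]{Working Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the branching laws for the metaplectic cover of $\GL_2$}
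\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patel's theorem on the restriction of genuine representations of the metaplectic cover of $\GL_2(E)$ to $\GL_2(F)$ and to $D^\times$. Here $E/F$ is a quadratic extension of $p$-adic fields and $D$ is the quaternion division algebra over $F$. A computation with Kirillov functions replaces the local character expansion and the M{\oe}glin--Waldspurger theorem for covering groups. Two parts of Patel's theorem are conditional on a compatibility of splittings. We deduce them from formulas valid for every splitting, and we show separately that the compatibility cannot hold on all tori.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some background and history}
Let $F$ be a finite extension of $\mathbb{Q}_p$, with $p$ arbitrary, let $E/F$ be a quadratic extension, and let $D$ be the quaternion division algebra over $F$. Both $H=\GL_2(F)$ and $D^\times$ embed in $G=\GL_2(E)$. Prasad \cite{Pr} found a dichotomy, governed by the Jacquet--Langlands correspondence, between the restrictions of a representation of $G$ to these two subgroups. In his thesis \cite{Pa1}, and in the article \cite{Pa3} drawn from it, Patel obtained an analogue for the metaplectic double cover $\tilde G$ of $G$.

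The hardest step in \cite{Pa1} is a comparison of two representations of $\tilde G$ having the same Whittaker functionals. It rests on Li's character expansion for covering groups \cite{Li} and on an extension of the theorem of M{\oe}glin and Waldspurger \cite{MW} to such groups, which takes up a chapter. We make the comparison directly, in about a page.

\subsection{Description of the problem}
Let $A$, $N$, $B$, $Z$ be the diagonal, upper unipotent, upper triangular and scalar subgroups of $G$. A tilde denotes inverse image in $\tilde G$. The group $\tilde Z$ is abelian, and the centre of $\tilde G$ is $\widetilde{Z^2}$. For a genuine character $\omega$ of the centre, $\Omega(\omega)$ is the direct sum of the characters of $\tilde Z$ extending $\omega$. Put $Z_0=F^\times\cap E^{\times2}$, and fix a non-trivial character $\psi$ of $E\cong N$ with $\psi|_F=1$.

Kubota's cocycle is trivial on $H$, so $i(h)=(h,1)$ is a splitting $H\to\tilde G$. Genuine representations extend to $\tilde G_{\C}=\tilde G\times_{\mu_2}\C^\times$, and we fix a splitting $j:D^\times\to\tilde G_{\C}$ (see \cite{Pa2}). The groups $H$ and $D^\times$ act through $i$ and $j$. For a representation $\sigma$ of either group $M$, write
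\[
m(\Pi,\sigma)=\dim\Hom_M(\Pi,\sigma).
\]
Both \cite{Pa1} and \cite{Pa3} assume the following condition, formulated by Prasad.

\begin{workinghypothesis}\label{WH}
For each quadratic extension $L/F$, embedded in $M_2(F)$ and in $D$, the homomorphisms $i|_{L^\times}$ and $j|_{L^\times}$ are conjugate in $\tilde G_{\C}$.
\end{workinghypothesis}

\begin{theorem}[Patel]\label{main}
Let $\pi_1$ be an irreducible admissible genuine representation of $\tilde G$, with central character $\omega$. Let $\pi_2$ be an infinite dimensional irreducible admissible representation of $H$ whose central character $\omega_2$ agrees with $\omega$ on $Z_0$. If $\pi_2$ is in the discrete series, let $\pi_2'$ be its Jacquet--Langlands transfer to $D^\times$.
\begin{enumerate}
\item If $\pi_2=\Ind_{B(F)}^H\chi$ and $\Hom_{A(F)}((\pi_1)_N,\chi\delta^{1/2})=0$, then
\[
m(\pi_1,\pi_2)=\dim\Hom_{F^\times}((\pi_1)_{N,\psi},\omega_2).
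\]
\item Assume Working Hypothesis \ref{WH} for $L=E$. If $\pi_1$ is a principal series and $\pi_2$ a discrete series representation, then
\[
m(\pi_1,\pi_2)+m(\pi_1,\pi_2')=[E^\times:F^\times E^{\times2}].
\]
\item Assume Working Hypothesis \ref{WH}, and let $\pi_2$ be supercuspidal. If $\pi_1'$ is a genuine representation with central character $\omega$ and $(\pi_1\oplus\pi_1')_{N,\psi}\cong\Omega(\omega)$, then
\[
m(\pi_1\oplus\pi_1',\pi_2)+m(\pi_1\oplus\pi_1',\pi_2')=[E^\times:F^\times E^{\times2}].
\]
\end{enumerate}
\end{theorem}

In \cite{Pa1}, part (2) excludes some pairs $(\pi_1,\pi_2)$. We do not need to exclude any.

We obtain (2) and (3) by adding the two cases of an unconditional statement. Let $(M,s)$ be $(H,i)$ or $(D^\times,j)$. Embed $E^\times$ in $M$ and choose $g\in\tilde G$ such that $g\,s(x)g^{-1}$ lies over $\diag(x,\bar x)$ for all $x\in E^\times$. For a genuine representation $\tilde\tau$ of $\tilde A$, put $\tilde\tau_s(x)=\tilde\tau(g\,s(x)g^{-1})$. The isomorphism class of this representation of $E^\times$ does not depend on $g$.

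\begin{theorem}\label{uncond}
Let $j$ be any splitting. Let $Ps=\Ind_{\tilde B}^{\tilde G}\tilde\tau$, with $\tilde\tau$ irreducible and genuine, be a principal series with central character $\omega$. Let $\sigma$ be an irreducible representation of $M$ whose central character is $\omega\circ s$ on $Z_0$.
\begin{enumerate}
\item[(a)] If $M=D^\times$ or $\sigma$ is in the discrete series, then $m(Ps,\sigma)=\dim\Hom_{E^\times}(\tilde\tau_s,\sigma)$.
\item[(b)] Let $\Pi$ be genuine, with central character $\omega$ and $\Pi_{N,\psi}\cong\Omega(\omega)$. Near the elements that are compact modulo the centre, the difference of the characters of $\Pi$ and $Ps$ is a locally constant class function $\Theta$. If $M=D^\times$ or $\sigma$ is supercuspidal, then
\[
m(\Pi,\sigma)=m(Ps,\sigma)+\frac12\sum_L\int_{L^\times/Z_0}\Delta(x)\,\Theta(s(x))\,\Theta_\sigma(x^{-1})\,dx .
\]
\end{enumerate}
\end{theorem}

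Here $L$ runs over the quadratic extensions of $F$, $\Theta_\sigma$ is the character of $\sigma$, and $\Delta(x)=|\tr(x)^2/\det(x)-4|_F$. Compact groups always have volume $1$.

The unconditional form matters, because \emph{Working Hypothesis \ref{WH} is never satisfied for all $L$ at once} (Corollary \ref{false}). Parts (2) and (3) as stated in \cite{Pa1,Pa3} are therefore formally vacuous. Our proof makes no use of this fact. The condition for $L=E$ alone can be met when $-1$ is not a norm from $E$, but it cannot be omitted from (2) in general. These points are explained in Section \ref{split}.

\subsection{The strategy of proofs}
The outline is that of Prasad \cite{Pr}, which Patel also follows: the Kirillov model gives (1), Mackey theory gives (2), and a comparison with a principal series gives (3). What is new is the proof of the comparison in Section \ref{CP}. It has two ingredients.

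First, the vectors of exact level $n+1$ under $\GL_2(\oo_E)$ are induced from a module for an Iwahori subgroup. For large $n$ this module is spanned by Borel translates of Kirillov functions fixed by the opposite unipotent part of the Iwahori subgroup. So the action of the Borel subgroup determines it. Second, genuine characters vanish where the determinant is not a square, so no other maximal compact subgroup modulo the centre has to be examined.

For the linear group the comparison goes back to Silberger and Casselman \cite{Ca}; see also \cite{Pr}, and \cite{Ne,HV} for $\SL_2$. The first step of our argument is a simple case of Howe's observation that $K$-types of high level are nilpotent \cite{Ho}. The second is in the spirit of the use of Howe vectors to prove stability of $\gamma$-factors. The vanishing of genuine characters just mentioned is well known \cite{KP}.

We use no result of \cite{Pa1,Pa3}, and no uniqueness theorem for Whittaker functionals. Apart from generalities on smooth representations and on Kubota's cocycle, we quote only classical theorems on linear groups, each stated where it is used.

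\section{Preliminaries}\label{prelim}

\subsection{The two fold cover}
Let $\oo$, $\pp=\varpi\oo$ and $k$ be the ring of integers, maximal ideal and residue field of $E$. Write
\[
t(a)=\mat a001,\qquad u(x)=\mat1x01,\qquad \bar u(x)=\mat10x1,\qquad \bar N=\bar u(E),\qquad P=t(E^\times)N.
\]
We use the following standard properties of $\tilde G$; see \cite{Ku} and \cite[\S0.1]{KP}. The cocycle on $B$ is the Hilbert symbol $(a_1,b_2)_E$, where $a_1,a_2$ and $b_1,b_2$ are the diagonal entries of its two arguments. So $P$ is a subgroup of $\tilde G$, and $\widetilde{A^2}$ is central in $\tilde A$. The groups $N$ and $\bar N$ lift uniquely. Their lifts generate a group containing $\mu_2$, since the cover is non-trivial over $\SL_2(E)$. Finally,
\begin{equation}\label{comm}
g\tilde zg^{-1}=(z,\det g)_E\,\tilde z\qquad(g\in\tilde G,\ \tilde z\in\tilde Z\text{ over }z\in E^\times).
\end{equation}

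Let $K=\GL_2(\oo)$, $K_n=1+\pp^nM_2(\oo)$ and $A_n=A\cap K_n$. The cover splits over an open subgroup, and two splittings of a group agree near $1$. So for large $r$ we may regard $K_r$ as a normal subgroup of $\tilde Z\tilde K$, compatibly with the lifts of $P$ and $\bar N$, and with $A_r$ central in $\tilde A$.

\subsection{The Kirillov model}
Let $\Pi$ be a smooth genuine representation, and let $\ell:\Pi\to W=\Pi_{N,\psi}$ be the quotient map. For any smooth representation of $P$, the map sending $v$ to the function $y\mapsto\ell(t(y)v)$ identifies the kernel of $\Pi\to\Pi_N$ with $\mathcal S=C_c^\infty(E^\times,W)$ \cite[\S5]{BZ}. Thus
\begin{equation}\label{kir}
0\to\mathcal S\to\Pi\to\Pi_N\to0
\end{equation}
is exact. By \eqref{comm}, the group $\tilde B=\tilde ZP$ acts on $\mathcal S$ by
\begin{equation}\label{act}
(u(x)\xi)(y)=\psi(xy)\xi(y),\quad (t(a)\xi)(y)=\xi(ay),\quad (\tilde z\xi)(y)=(z,y)_E\,\tilde z\cdot\xi(y).
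\end{equation}
This action depends only on the $\tilde Z$-module $W$.

If $W=0$, then $N$ acts trivially on $\Pi$. So do $\bar N$ and $\mu_2$, whence $\Pi=0$. As $\Pi\mapsto W$ is exact, a representation with $\dim W<\infty$ has finite length. In particular it is finitely generated and admissible.

\begin{lemma}\label{ps}
Every genuine character $\omega$ of $\widetilde{Z^2}$ is the central character of some $Ps=\Ind_{\tilde B}^{\tilde G}\tilde\tau$ with $\tilde\tau$ irreducible. For any such $\tilde\tau$, we have $Ps_{N,\psi}\cong\tilde\tau|_{\tilde Z}\cong\Omega(\omega)$.
\end{lemma}

\begin{proof}
Conjugation by $t(a)$ multiplies a genuine character of the abelian group $\tilde Z\widetilde{A^2}$ by $(\cdot,a)_E$ on $\tilde Z$. Hence $\tilde A/\tilde Z\widetilde{A^2}\cong E^\times/E^{\times2}$ acts freely on these characters. By Clifford theory, the irreducible genuine $\tilde\tau$ are exactly the representations induced from them, and $\tilde\tau|_{\tilde Z}\cong\Omega(\omega)$. The functions in $Ps$ supported on the open Bruhat cell form the $\tilde ZN$-module $C_c^\infty(N)\otimes\tilde\tau$, and $N$ acts trivially on the quotient. So $Ps_{N,\psi}\cong\tilde\tau|_{\tilde Z}$.
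\end{proof}

\section{A theorem of Casselman--Prasad}\label{CP}

In this section $\Pi_1$ and $\Pi_2$ are genuine representations with the same central character $\omega$. We assume that $(\Pi_1)_{N,\psi}$ and $(\Pi_2)_{N,\psi}$ are isomorphic to one finite dimensional $\tilde Z$-module $W$.

\begin{proposition}\label{key}
There is an $r$ such that $\Pi_1^{K_{n+1}}/\Pi_1^{K_n}\cong\Pi_2^{K_{n+1}}/\Pi_2^{K_n}$ as $\tilde Z\tilde K$-modules for all $n\ge r$.
\end{proposition}

\begin{proof}
A change of $\psi$ conjugates both Whittaker modules by the same $t(a)$. So in this proof we may suppose that $\psi$ is trivial on $\oo$ and not on $\pp^{-1}$. By \eqref{kir}, the $\tilde B$-module $\mathcal S$ lies in both representations. Let $Y\subset\mathcal S$ be the finite dimensional space of functions supported on $\pp^{-1}\setminus\oo$ and constant on cosets of $\oo$. Take $r$ so large that, for $\Pi=\Pi_1$ and for $\Pi=\Pi_2$, the space $\Pi^{K_r}$ contains $Y$ and generates $\Pi$. With $t=t(\varpi)$, note that
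\begin{equation}\label{fix}
t^mv\text{ is fixed by }A_r\text{ and }\bar u(\pp^{r-m})\qquad(v\in\Pi^{K_r},\ m\ge0).
\end{equation}

Fix $n\geq r$, and set
\[
I=\{g\in K:g_{12}\in\pp\},\qquad J=\tilde Z\tilde I,\qquad U=u(\pp^{n+1})A_n\bar u(\pp^n)\subset K_n.
\]
In $K_n/K_{n+1}\cong M_2(k)$, the image of $U$ consists of the lower triangular matrices. So $J$ normalizes $U$. Write $\Pi^U=\Pi^{K_n}\oplus X$, where $X$ is the $J$-stable kernel of averaging over $K_n$. As $K_n=u(\pp^n)U$, it is also the kernel on $\Pi^U$ of averaging over $u(\pp^n)$.

\emph{Step 1: $\Pi^{K_{n+1}}/\Pi^{K_n}\cong\Ind_J^{\tilde Z\tilde K}X$.}
By the Cartan decomposition, $\Pi$ is spanned by the $\tilde K$-translates of the vectors $t^mv$ in \eqref{fix}. Averaging over $K_{n+1}$ commutes with $\tilde K$, and by \eqref{fix} it sends $t^mv$ into $\Pi^U$. Hence
\[
\Pi^{K_{n+1}}=\Pi^{K_n}+\sum_{g\in\tilde K/\tilde I}gX.
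\]
Identify characters of $M_2(k)$ with matrices by the trace form. Those occurring in $X$ are non-zero and strictly lower triangular. The conjugates of this set of matrices by the different $g\in K/I$ are disjoint, so the sum is direct.

\emph{Step 2: $X$ is the same $J$-module for $\Pi_1$ and $\Pi_2$.}
A vector of $X$ is killed by averaging over $u(\pp^n)$, so it lies in $\mathcal S$ and vanishes on $\pp^{-n}$. It is fixed by $u(\pp^{n+1})$ and $t(1+\pp^n)$. By \eqref{act}, it therefore belongs to the space $X'$ of functions supported on $\pp^{-n-1}\setminus\pp^{-n}$ and constant on cosets of $\pp^{-1}$.

The space $t^nY$ consists of the functions in $X'$ that are constant on cosets of $\pp^{-n}$. The characters of $\pp^{-n-1}/\pp^{-1}$ are the maps $y\mapsto\psi(xy)$ with $x\in\pp$. So $X'$ is spanned by the vectors
\[
u(x)\eta\qquad(x\in\pp,\ \eta\in t^nY).
\]
By \eqref{fix}, each $\eta\in t^nY$ is fixed by $A_n$ and by all of $\bar u(\oo)$. In view of its support, $\eta\in X$. Since $u(x)\in J$, it follows that $X=X'$, in both representations.

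Finally, let $g\in J$. By the Iwahori factorization, $g\,u(x)=b\,\bar u(c)$ with $b\in\tilde B$ and $c\in\oo$. Then $g\cdot u(x)\eta=b\eta$ in both representations, and $b\eta$ is given by \eqref{act}.
\end{proof}

Let $\mathcal C$ be the union of the conjugates of $\tilde Z\tilde K$ and of the set where $\det g\notin E^{\times2}$. It is open and conjugation invariant. It contains every subgroup that is compact modulo the centre, because an element of such a subgroup with square determinant is a scalar times an element stabilizing a lattice.

\begin{corollary}\label{mult}
On $\mathcal C$, the distribution $f\mapsto\tr\,\Pi_1(f)-\tr\,\Pi_2(f)$ is a locally constant class function $\Theta$. Extend it by $\Theta(\lambda g)=\lambda\Theta(g)$ for $\lambda\in\C^\times$. Let $C\supset F^\times$ be a subgroup of $M$ with $C/F^\times$ compact, and let $\rho$ be an irreducible representation of $C$ on which $Z_0$ acts by $\omega\circ s$. Then, in $\mathbb{Z}_{\ge0}\cup\{\infty\}$,
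\begin{equation}\label{diff}
\dim\Hom_C(\Pi_1,\rho)=\dim\Hom_C(\Pi_2,\rho)+\int_{C/Z_0}\Theta(s(c))\,\tr\,\rho(c^{-1})\,dc .
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{key}, the distribution is given on $\tilde Z\tilde K$ by the function
\[
\tr(g\mid\Pi_1^{K_r})-\tr(g\mid\Pi_2^{K_r}).
\]
Being invariant, it is also a locally constant function on each conjugate of $\tilde Z\tilde K$. Suppose next that $f$ is supported where $\det g\in aE^{\times2}$, with $a$ a non-square. Choose $z$ with $(z,a)_E=-1$. By \eqref{comm}, conjugation by $\tilde z$ changes the signs of $\Pi_1(f)$ and $\Pi_2(f)$, so both traces vanish. This proves the first assertion.

Since $C/Z_0$ is compact, $s(C)$ normalizes arbitrarily small compact open subgroups $U$ of $\tilde G$. For small $U$, the function $\Theta$ is constant on every coset $s(c)U$. Evaluating the distribution on these cosets gives
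\[
\Theta(s(c))=\tr(s(c)\mid\Pi_1^U)-\tr(s(c)\mid\Pi_2^U).
\]
Schur orthogonality now gives \eqref{diff} with $\Pi_1^U,\Pi_2^U$ in place of $\Pi_1,\Pi_2$. Let $U$ shrink to $1$.
\end{proof}

\section{Part 1 of Theorem \ref{main}}

Put $W=(\pi_1)_{N,\psi}$, $V=(\pi_1)_{N(F)}$ and $\lambda=\chi\delta^{1/2}$. By Frobenius reciprocity, $\Hom_H(\pi_1,\pi_2)=\Hom_{A(F)}(V,\lambda)$.

Averaging $\xi\in\mathcal S$ over $u(\pp_F^{-m})$ multiplies it by the characteristic function of $\{y:\psi(y\pp_F^{-m})=1\}$. As $m$ grows, these closed sets decrease to $F$. So $\xi$ has image zero in $\mathcal S_{N(F)}$ exactly when it vanishes on $F^\times$. Therefore $\mathcal S_{N(F)}=C_c^\infty(F^\times,W)=\ind_{Z(F)}^{A(F)}W$, and \eqref{kir} gives
\[
0\to\ind_{Z(F)}^{A(F)}W\to V\to(\pi_1)_N\to0 .
\]
The Jacquet module $(\pi_1)_N$ is finite dimensional, and by assumption $\lambda$ is not among its generalized eigencharacters. Hence some $\alpha\in\C[A(F)]$ kills it and satisfies $\lambda(\alpha)=1$. Composition with $\alpha$ is then inverse to the restriction map
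\[
\Hom_{A(F)}(V,\lambda)\to\Hom_{A(F)}(\ind_{Z(F)}^{A(F)}W,\lambda)=\Hom_{F^\times}(W,\omega_2).
\]
This proves (1).\qed

\section{Part 2 of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{uncond}(a)}
View $Ps$ as a space of sections over $\PP^1(E)$. The group $D^\times$ acts transitively on $\PP^1(E)$, with stabilizer $E^\times$. Hence $Ps|_{D^\times}=\ind_{E^\times}^{D^\times}\tilde\tau_j$, and Frobenius reciprocity settles the case $M=D^\times$.

The group $H$ has two orbits: $\PP^1(F)$, and its complement $H/E^\times$. They give
\[
0\to V'\to V\to V''\to0,\qquad V=Ps|_H,\quad V'=\ind_{E^\times}^H\tilde\tau_i,
\]
where $V''$ is parabolically induced from a finite dimensional representation of $A(F)$. Frobenius reciprocity gives $m(V',\sigma)=\dim\Hom_{E^\times}(\tilde\tau_i,\sigma)$. It remains to prove $m(V,\sigma)=m(V',\sigma)$. Since $F^\times/Z_0$ is finite, we may replace the three modules by their summands on which $F^\times$ acts as it does on $\sigma$.

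If $\sigma$ is supercuspidal, it is injective among representations with its central character, and it is not a quotient of $V''$. The equality follows.

Otherwise, after a twist, $\sigma=\St$ and we have representations of $\bar H={\rm PGL}_2(F)$. Let $H_0$ and $H_1$ be the stabilizers of a vertex and of an edge through it in the tree of $\bar H$. Let $\varepsilon$ be the orientation character of $H_1$, and choose $w\in H_1$ reversing the edge. The self-dual representation $\St$ is the cokernel of the coboundary map $\ind_{H_0}^{\bar H}1\to\ind_{H_1}^{\bar H}\varepsilon$ \cite{BS}. So for any smooth $R$, the space $\Hom_{\bar H}(R,\St)$ is dual to
\[
(R\otimes\St)_{\bar H}=\coker\,\partial_R,\qquad \partial_R:R^{H_0}\to R^{H_1,\varepsilon},\quad v\mapsto v-wv .
\]
Moreover $\ker\partial_R=R^{\bar H}$.

A vector of $Ps$ fixed by $\SL_2(F)$ is fixed by $u(x)$ and $\bar u(x)$ for small $x\in E$. Conjugating by diagonal matrices of $\SL_2(F)$, we see that it is fixed by $N$ and $\bar N$, hence by $\mu_2$. So $\ker\partial_V=0$, and the snake lemma gives
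\[
0\to\ker\partial_{V''}\to\coker\,\partial_{V'}\to\coker\,\partial_V\to\coker\,\partial_{V''}\to0 .
\]
Both $H_0$ and $H_1$ are transitive on $\PP^1(F)$, and $\varepsilon$ is trivial on the stabilizer of a point. The source and target of $\partial_{V''}$ are therefore both isomorphic to the space of $A(\oo_F)$-fixed vectors in the inducing representation. Thus the outer terms have the same finite dimension, and so the inner terms have the same dimension.\qed

\subsection{The dichotomy}
We use the theorem of Tunnell and Saito \cite{Tu,Sa}, without its $\epsilon$-factors: a character of $E^\times$ that restricts to $\omega_2$ on $F^\times$ occurs in exactly one of $\pi_2$ and $\pi_2'$, and it occurs there once.

If $i|_{E^\times}$ and $j|_{E^\times}$ are conjugate, then $i=j$ on $Z_0$ and $\tilde\tau_i\cong\tilde\tau_j$. Theorem \ref{uncond}(a) then gives
\[
m(Ps,\pi_2)+m(Ps,\pi_2')=\dim\Hom_{F^\times}(\tilde\tau_i,\omega_2).
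\]
By \eqref{comm}, $\tilde\tau_i|_{F^\times}$ is the restriction of a twist of $\tilde\tau|_{\tilde Z}\cong\Omega(\omega)$ by a quadratic character of $Z$. Such a twist does not change $\Omega(\omega)$. So the right side counts the characters of $\tilde Z$ that extend both $\omega$ and $\omega_2$, and
\begin{equation}\label{base}
m(Ps,\pi_2)+m(Ps,\pi_2')=[E^\times:F^\times E^{\times2}].
\end{equation}
This proves (2), whether or not $Ps$ is irreducible.\qed

\section{Part 3 of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{uncond}(b)}
By Lemma \ref{ps}, Corollary \ref{mult} applies to $\Pi_1=\Pi$ and $\Pi_2=Ps$. For $M=D^\times$, take $C=D^\times$ and $\rho=\sigma$. The Weyl integration formula turns \eqref{diff} into the required identity.

For $M=H$, Kutzko's theorem \cite{Kut}, \cite[\S\S11,\,15]{BH} gives $\sigma=\ind_C^H\rho=\Ind_C^H\rho$, with $C\supset F^\times$ open and compact modulo $F^\times$, and $\rho$ irreducible. So $m(R,\sigma)=\dim\Hom_C(R,\rho)$ for all smooth $R$.

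Extend $\phi(c)=\tr\,\rho(c^{-1})$ by zero to $H$; it is a sum of matrix coefficients of the contragredient of $\sigma$. Give $C/Z_0$ volume $1$. By Harish-Chandra \cite{HC}, the orbital integrals of $\phi$ vanish at regular split elements, and for regular $x\in L^\times$,
\[
\int_{L^\times\backslash H}\phi(h^{-1}xh)\,dh=\Theta_\sigma(x^{-1}).
\]
Since $\Theta$ is a class function, the Weyl integration formula applied to $(\Theta\circ i)\,\phi$ again turns \eqref{diff} into the required identity.\qed

\subsection{Completion of the proof of Theorem \ref{main}}
Let $\Pi=\pi_1\oplus\pi_1'$, and let $Ps$ be a principal series with central character $\omega$. Add the formulas of Theorem \ref{uncond}(b) for $\pi_2$ and for $\pi_2'$. On the regular elements of each $L^\times$ we have $\Theta_{\pi_2'}=-\Theta_{\pi_2}$ \cite[Proposition 15.5]{JL}, and $\Theta\circ i=\Theta\circ j$ by Working Hypothesis \ref{WH}. The integrals cancel, and \eqref{base} gives (3).\qed

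\section{Splitting questions}\label{split}

Nothing above depends on this section. Write $E=F(\sqrt d)$ and choose $b\in F^\times$ with $(d,b)_F=-1$. After a conjugation, $D$ is the algebra of matrices $\mat\alpha\beta{b\bar\beta}{\bar\alpha}$ with $\alpha,\beta\in E$. Recall that $(c,\beta)_E=(c,\beta\bar\beta)_F$ for $c\in F^\times$ and $\beta\in E^\times$.

\begin{proposition}\label{nosplit}
The double cover $\tilde G\to G$ does not split over $D^\times$.
\end{proposition}

\begin{proof}
Suppose that $j:D^\times\to\tilde G$ is a splitting. On $F^\times$ we have $j=\nu\cdot i$ for a character $\nu$ with values in $\mu_2$. Let $c\in F^\times$ be a non-square. Then $c=x^2$ for some $x\in D$ of trace zero, and after conjugating in $D^\times$ we may take $x$ non-diagonal. Thus
\[
x=\begin{pmatrix}\alpha&\beta\\ b\bar\beta&-\alpha\end{pmatrix}
=g\begin{pmatrix}0&1\\ c&0\end{pmatrix}g^{-1},\qquad g=\begin{pmatrix}\beta&0\\-\alpha&1\end{pmatrix},
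\]
with $\alpha=a\sqrt d$, $a\in F$ and $\beta\ne0$. The two lifts of $x$ have the same square. So $j(c)=g\,i(c)g^{-1}$, and \eqref{comm} gives $\nu(c)=(c,\beta\bar\beta)_F$.

Put $e=b\beta\bar\beta$, so that $(d,e)_F=-1$ and $c=da^2+e$. From $dc\,a^2+ec=c^2$ we get $(dc,ec)_F=1$, that is, $(c,e)_F=-(c,-d)_F$. Hence
\[
\nu(c)=(c,b)_F(c,e)_F=-(c,-bd)_F .
\]
The character $\nu\cdot(\cdot,-bd)_F$ therefore equals $-1$ on every non-square. This is impossible, since $[F^\times:F^{\times2}]\ge4$.
\end{proof}

\begin{corollary}\label{false}
No splitting $j:D^\times\to\tilde G_{\C}$ satisfies Working Hypothesis \ref{WH} for all $L$.
\end{corollary}

\begin{proof}
Every element of $D^\times$ lies in some $L^\times$, and $\tilde G$ is a normal subgroup of $\tilde G_{\C}$ containing $i(H)$. So the hypothesis would force $j(D^\times)\subset\tilde G$.
\end{proof}

\begin{remark}
If $-1$ is not a norm from $E$, some $j$ satisfies the hypothesis for $L=E$, so that Theorem \ref{main}(2) applies. Indeed, composing $j$ with the homomorphism $(g,\lambda)\mapsto\lambda^2$, whose kernel is $\tilde G$, gives a character $\kappa\circ\det$ of $D^\times$. Twisting $j$ multiplies $\kappa$ by an arbitrary square. By Proposition \ref{nosplit}, $\kappa$ is not a square, so $\kappa(-1)=-1$. We can thus arrange that $\kappa=(\cdot,d)_F$, and then $j(E^\times)\subset\tilde G$. Once diagonalized, $i$ and $j$ differ on $E^\times$ by a quadratic character $(\cdot,a)_E$. Conjugation by $t(\bar a)$ removes it.
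\end{remark}

\begin{remark}
If $-1\in F^{\times2}$, the conclusion of Theorem \ref{main}(2) has counterexamples for every $j$. Let $x=\diag(1,-1)$ and $y=\mat01b0$. The scalar $-1$ is the commutator of $x$ and $y$ in $H$, and of $\sqrt d\,x$ and $y$ in $D^\times$. By \eqref{comm},
\[
j(-1)=(\sqrt d,-b)_E\,i(-1)=-i(-1).
\]
Since $-1\in Z_0$, central characters force $m(\pi_1,\pi_2')=0$. Now twist $\tilde\tau$ by a character of $A$ so that $\tilde\tau_i$ contains a character occurring in $\pi_2'$. A further generic twist by a power of $|a_1/a_2|$ leaves $\tilde\tau_i$ unchanged and makes $Ps$ irreducible. Theorem \ref{uncond}(a) then gives $m(Ps,\pi_2)<[E^\times:F^\times E^{\times2}]$.
\end{remark}

\end{document}
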